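\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\VE}{V_\mathrm{E}}
\newcommand{\ns}{n_\mathrm{s}}

\begin{document}

\title{Attractor inflation and a radiatively generated Planck mass in a weakly
coupled finite gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Attractor inflation without a Hilbert--Einstein term is constructed in an
explicit, weakly coupled, finite gauge theory, the $\beta$-deformed
$\mathcal{N}=4$ Yang--Mills theory with gauge group $SU(3)$. The earlier finite
gauge scenario needed a tuned relation between anomalous dimensions of order one.
Here the curvature couplings have to satisfy only inequalities. One-loop running
carries the coefficient of $R$ on a flat direction through zero. This ends
inflation and generates the Planck mass in a vacuum of zero energy. At weak
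coupling the two-field dynamics converges to a universal solution given by the Airy
function, and the spectrum is obtained in closed form. Its shape depends on one
parameter and includes that of $R^2$ inflation as a limit. For 55 e-foldings it
gives, for example, $\ns\simeq0.971$ and $r\simeq0.005$, in agreement with recent
data. The flat direction survives as a Brans--Dicke field. Its coupling is
calculated, and a second regime is found in which $\ns\simeq0.974$ is compatible
with Solar System tests. Gravity is treated classically.}

\maketitle

\section{Introduction}

The observed primordial perturbations point to inflation on a very flat potential.
The best known examples are $R^2$ inflation~\cite{Starobinsky} and Higgs
inflation~\cite{BezShap}. They belong to a class of cosmological
attractors~\cite{KLR2013} for which the spectral index and the tensor-to-scalar
ratio, at leading order in the number of e-foldings $N_e$, are
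\begin{equation}\label{standard}
\ns\simeq1-\frac{2}{N_e},\qquad r\simeq\frac{12}{N_e^2}.
\end{equation}
In both examples the Planck mass is an input. It is natural to ask whether
quantum field theory can produce the Planck mass together with the plateau.

Finite gauge theories are a clean setting for this question. Their gauge, Yukawa
and quartic couplings do not run, but their couplings to the curvature
do~\cite{BOL,BOS}. Inflation along a flat direction of such a theory, added to
Einstein gravity, was considered in~\cite{MMO}. Elizalde, Odintsov, Pozdeeva and
Vernov~\cite{EOPV} dropped the Hilbert--Einstein term. They showed that
renormalization-group (RG) improvement restores it and leads to~\eqref{standard},
provided that two exponents satisfy
\begin{equation}\label{tuning}
C_1g^2-\tfrac12Cg^2=1.
\end{equation}
The exponents $Cg^2$ and $C_1g^2$ are one-loop anomalous dimensions, and
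\eqref{tuning} forces one of them to be at least $2/3$ in absolute value. The
scenario is therefore tuned and lies outside perturbation theory. No theory
satisfying~\eqref{tuning} was exhibited.

Other ways of inducing the Planck mass meet related difficulties. If it comes from
a running quartic coupling, that coupling and its beta function must be tuned to
vanish at the same scale~\cite{Kannike}. In single-field models of this kind, small
couplings lead to quadratic inflation with $r\approx0.15$, and a smaller $r$ needs
sizeable couplings~\cite{Kannike,KS}. Including the scalar of four-derivative
gravity lowers $r$, with $\ns\approx0.96$~\cite{Kannike}. In Higgs--dilaton
inflation~\cite{HD} the dilaton has a small curvature coupling chosen by hand, and
$\ns$ does not exceed the value in~\eqref{standard}. A recent classically scale
invariant model that fits the newest data keeps an explicit Hilbert--Einstein
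term~\cite{CRS}.

The data have also moved since~\cite{EOPV} appeared. Planck, ACT, SPT and
BICEP/Keck give $r<0.034$ ($95\%$ c.l.) and~\cite{Balkenhol}
\begin{equation}\label{data}
\ns=0.9682\pm0.0032\quad\text{(CMB)},\qquad
\ns=0.9728\pm0.0029\quad\text{(CMB and DESI)}.
\end{equation}
The second value should be used with some care, since the two data sets are in
mild tension. Taken at face value, it disfavors~\eqref{standard}.

In this paper we obtain attractor inflation in a specific theory that is finite to
all orders. The gauge coupling is weak, there is no Hilbert--Einstein term, and
nothing like~\eqref{tuning} is imposed. The theory has an exactly flat direction,
along which the running curvature coupling has a simple zero. We show that
inflation carries the fields to this zero and ends just beyond it, where the
induced Planck mass squared is positive. The resulting spectrum is
\begin{equation}\label{preview}
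\ns\simeq1-\frac{S'(x)}{L\,S(x)},\qquad r\simeq\frac{12}{L^2S(x)},\qquad
x=\frac{N_e}{L}.
\end{equation}
Here $S$ is the universal function~\eqref{S}, and $L\propto g^{-4/3}$ is a
combination of the couplings. Formula~\eqref{standard} is recovered for
$L\gg N_e$, and both values in~\eqref{data} are reached for $L\sim100$. To our
knowledge, the mechanism and the spectrum~\eqref{preview} are new.

Several ingredients have precedents. Gravity induced by matter loops is an old
idea~\cite{Adler}, as is dimensional transmutation along a supersymmetric flat
direction~\cite{Witten}. Karamitsos and Strumia~\cite{KS} showed that a zero of the
coefficient of $R$ gives an attractor if the potential vanishes there too, and
stressed that this is not generic. In our model the flat direction guarantees it.
A valley that ends without a waterfall is familiar from smooth hybrid
inflation~\cite{LP}, and the Airy function is standard in the theory of slow
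passage through a bifurcation~\cite{Haberman}.

Sect.~2 collects the formulae for several non-minimally coupled fields. In Sect.~3
we define the finite theory and calculate its RG-improved action. The attractor and
the exit from inflation are derived in Sect.~4, and the inflationary parameters in
Sect.~5. Sect.~6 deals with the massless field that remains after inflation. In
Sect.~7 the model is compared with $R^2$ gravity, and Sect.~8 contains our
conclusions.

\section{Multifield models with non-minimal coupling}

We consider the action
\begin{equation}\label{action}
\int d^4x\sqrt{-g}\left[\frac12F(\phi)R
-\frac12g^{\mu\nu}\phi^A_{,\mu}\phi^A_{,\nu}-V(\phi)\right]
\end{equation}
in the region $F>0$. With our signs, conformal coupling is $F=-\phi^A\phi^A/6$. As
in~\cite{EOPV}, quantum corrections are calculated in the Jordan frame, to linear
order in the curvature and with a classical metric.

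The metric $Fg_{\mu\nu}$ defines the Einstein frame, in units where the reduced
Planck mass is one. In that frame the field-space metric and the potential are
\begin{equation}\label{einstein}
G_{AB}=\frac{\delta_{AB}}{F}+\frac{3F_{,A}F_{,B}}{2F^2},\qquad \VE=\frac{V}{F^2}.
\end{equation}
In a spatially flat FLRW universe,
\begin{equation}\label{friedmann}
3H^2=\tfrac12G_{AB}\dot\phi^A\dot\phi^B+\VE,\qquad
\dot H=-\tfrac12G_{AB}\dot\phi^A\dot\phi^B .
\end{equation}
With $n=\ln a$, the slow-roll equations are
\begin{equation}\label{slowroll}
\frac{d\phi^A}{dn}=-G^{AB}\partial_B\ln\VE .
\end{equation}
Let $N_e(\phi)$ be the number of e-foldings that remain at the point $\phi$. The
$\delta N$ formula~\cite{SS} gives the scalar and tensor spectra,
\begin{equation}\label{deltaN}
\mathcal{P}_\mathrm{s}=\frac{\VE}{12\pi^2}\,G^{AB}\partial_AN_e\,\partial_BN_e,
\qquad \mathcal{P}_\mathrm{t}=\frac{2\VE}{3\pi^2}.
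\end{equation}
From them we obtain $r=\mathcal{P}_\mathrm{t}/\mathcal{P}_\mathrm{s}$,
$\ns-1=-d\ln\mathcal{P}_\mathrm{s}/dN_e$ and the running
$\alpha_\mathrm{s}=-d\ns/dN_e$.

\section{The finite gauge model}

Let us take the $\mathcal{N}=1$ supersymmetric $SU(3)$ gauge theory with three
adjoint chiral superfields and the superpotential
\begin{equation}
\mathcal{W}=2\sqrt2\,h\,\mathrm{tr}\left(e^{i\beta}\Phi_1\Phi_2\Phi_3
-e^{-i\beta}\Phi_1\Phi_3\Phi_2\right),\qquad
\mathrm{tr}\,T^aT^b=\tfrac12\delta^{ab},
\end{equation}
with real $\beta$. For $\beta=0$ and $h=g$ this is the $\mathcal{N}=4$ theory. For
$\beta\neq0$, a single relation $h=h(g,\beta)$ makes all flat-space beta functions
vanish to all orders~\cite{LS}. At one loop it reads
$h^2(1-\frac49\sin^2\beta)=g^2$~\cite{FG}. We assume $g\ll1$ and $\beta\ll1$.

We write the scalar components as $\Phi_j=(\phi_j+i\phi_{j+3})/\sqrt2$ and place
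the six real fields $\phi_I$ in the Cartan subalgebra. Each of them is then a
vector in the plane of $T^3$ and $T^8$. The $D$-terms vanish, and
$\mathcal{W}=i\sqrt2\,h\sin\beta\;d^{abc}\Phi_1^a\Phi_2^b\Phi_3^c$. Using
$d^{338}=-d^{888}=1/\sqrt3$, we find
\begin{equation}\label{VCartan}
V=\lambda\sum_{j<k}\left(A_jA_k+B_jB_k\right),\qquad
\lambda=\tfrac16h^2\sin^2\beta,
\end{equation}
where $A_j=|\phi_j|^2+|\phi_{j+3}|^2$ and $B_j=2\,\phi_j\times\phi_{j+3}$.

The curvature coupling is a quadratic form $F=\xi_{IJ}\phi_I^a\phi_J^a$ with no
constant term. We take
\begin{equation}\label{Ftree}
F=\xi\sum_{I=1}^6|\phi_I|^2+2b\,\phi_1\cdot\phi_2-w|\phi_2|^2
-w_\perp\sum_{I=3}^6|\phi_I|^2 .
\end{equation}
The singlet part of $\xi_{IJ}+\delta_{IJ}/6$ is $(\xi+\kappa)\delta_{IJ}$, where
$\kappa=(1-w-4w_\perp)/6$. It multiplies the Konishi operator. The conditions that
we impose are
\begin{equation}\label{conditions}
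b>0,\qquad w>0,\qquad 2ww_\perp>3b^2,\qquad \kappa<0,\qquad \xi+\kappa<0 .
\end{equation}

Let us calculate the one-loop correction at $\beta=0$ in the background Feynman
gauge. All fields along a root $\alpha$ have the mass
$m_\alpha^2=g^2\sum_I(\alpha\cdot\phi_I)^2$. A real boson with wave operator
$-\Box+m^2+E$ contributes to the effective potential the linear curvature
term~\cite{BOS}
\begin{equation*}
\frac{m^2}{32\pi^2}\left(\ln\frac{m^2}{\mu^2}-1\right)
\mathrm{tr}\left(E-\frac R6\right).
\end{equation*}
With their statistical weights, the vector, the ghosts and the four Majorana
fermions give $R/3$, $R/3$ and $-2R/3$ for the last factor, and so cancel. The six
scalars give $-6(\xi+\kappa)R$. Therefore
\begin{equation}\label{oneloop}
\Delta F=\frac{3(\xi+\kappa)}{8\pi^2}\sum_\alpha m_\alpha^2
\left(\ln\frac{m_\alpha^2}{\mu^2}-1\right),\qquad
\sum_\alpha m_\alpha^2=3g^2\sum_I|\phi_I|^2,
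\end{equation}
where the sums run over the six roots. The kinetic terms are not renormalized.
Since $F+\Delta F$ cannot depend on $\mu$, the couplings $b$, $w$ and $w_\perp$ do
not run, while
\begin{equation}\label{RG}
\frac{d\xi}{d\ln\mu}=\gamma\,(\xi+\kappa),\qquad \gamma=\frac{9g^2}{4\pi^2}.
\end{equation}
As a check, $\gamma$ is the known gauge-invariant anomalous dimension
$3g^2N_c/4\pi^2$ of the Konishi operator at $N_c=3$. The one-loop condensates on
the Coulomb branch show the same structure~\cite{Condensates}. The deformation
changes the anomalous dimensions by $O(g^2\beta^2)$, which we neglect. The last two
inequalities in~\eqref{conditions} are RG invariant, and they imply that $\xi(\mu)$
has exactly one zero.

Inflation takes place in the plane where $\phi_1$ and $\phi_2$ point along $T^3$,
with components $X=\rho\cos\theta$ and $Y=\rho\sin\theta$, and all other fields
vanish. There $m_\alpha$ equals $g\rho$ or $g\rho/2$. We choose $\mu\propto\rho$ so
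that~\eqref{oneloop} vanishes, and obtain the RG-improved functions
\begin{equation}\label{model}
F=\xi(t)\rho^2+2bXY-wY^2,\qquad V=\lambda X^2Y^2,\qquad
\xi(t)=\kappa\left(e^{\gamma t}-1\right),
\end{equation}
where $t=\ln(\rho/\rho_c)$. The scale $\rho_c$ replaces the initial value of $\xi$
and is the only scale of the theory. On the line $Y=0$, the coefficient of $R$ is
negative for $\rho>\rho_c$ and positive for $\rho<\rho_c$.

The line $Y=0$ consists of supersymmetric vacua of the flat-space theory, so $V$
vanishes on it to all orders of perturbation theory~\cite{GSR}. Because the theory
is finite, loop corrections to $V$ are homogeneous of degree four. They are also
even in $Y$ and vanish at $\beta=0$. At small $\theta$ they only renormalize
$\lambda$, up to relative terms of order $g^2\theta^2$.

Let us check the directions transverse to the plane. The off-diagonal fields are
heavy. They are charged under the unbroken $U(1)^2$ and have no sources. For
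$\phi_3,\dots,\phi_6$, the only term of~\eqref{VCartan} that can be negative at
second order is $B_1B_2=4XY\phi_4^8\phi_5^8$. Completing the square gives
$\delta V\geqslant-3\lambda Y^2|\phi_4|^2$, and hence
\begin{equation}
\delta\ln\VE\geqslant\left(\frac{2(w_\perp-\xi)}{F}-\frac{3}{X^2}\right)
\sum_{I=3}^6|\phi_I|^2 .
\end{equation}
For $\xi\leqslant0$ we have $F/X^2\leqslant b^2/w$, so the bracket is positive
by~\eqref{conditions}. It stays positive for the very small positive values of
$\xi$ and $F/X^2$ that are reached later.

Two angles in the Cartan plane remain, and $V$ depends on neither. The angle
between $\phi_1$ and $\phi_2$ is held at zero by the coupling $b$. A common
rotation by $\vartheta$ gives $m_\alpha^2=\frac32g^2\rho^2P_k$, with
$P_k=\frac23\cos^2(\vartheta+2\pi k/3)$ and $k=0,1,2$. By~\eqref{oneloop}, it
shifts $t$ by the change of $\frac12\sum_kP_k\ln P_k$, which is
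$(1-\frac13\ln4)\vartheta^2+O(\vartheta^4)$. This is positive and $\xi(t)$ is
decreasing, so the rotation lowers $F$ and raises $\VE$. Thus the plane is locally
stable. The action has no terms linear in the transverse fields, so they do not
contribute to~\eqref{deltaN}.

\section{Attractor behavior of the model}

We introduce the slope of $\xi$ at its zero and a characteristic number of
e-foldings,
\begin{equation}\label{L}
v=|\kappa|\gamma,\qquad L=\left(\frac{9b^2}{8wv^2}\right)^{1/3}.
\end{equation}
At fixed curvature couplings, $L\propto g^{-4/3}$ and $vL\propto g^{2/3}$. Weak
coupling therefore means that
\begin{equation}
\delta\equiv L^{-1}+vL\ll1 .
\end{equation}
We measure the distance from the zero by the variable $z$, defined by
$\xi=-2v^2Lz$.

Writing $F=\rho^2f$, with $f=\xi(t)+b\sin2\theta-w\sin^2\theta$, we get
from~\eqref{einstein}
\begin{equation}\label{exact}
ds^2=\frac{dt^2+d\theta^2}{f}
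+\frac32\left(2\,dt+\frac{df}{f}\right)^2,\qquad
\VE=V_0W^2,\qquad W=\frac{b\sin2\theta}{f},
\end{equation}
where $V_0=\lambda/4b^2$. We follow an expanding solution that starts in this plane
with $\xi<0$, $F>0$, and otherwise arbitrary position and velocity. The condition
$F>0$ allows us to take $0<\theta<\pi/2$.

We first show that the solution approaches $\xi=0$. For $\xi<0$,
\begin{equation}\label{invW}
\frac1W=1-\frac{|\xi|\cot\theta+(|\xi|+w)\tan\theta}{2b}.
\end{equation}
Hence $\partial_t\VE>0$, and for any $\xi_1<0$ the part of a sublevel set of $\VE$
with $\xi\leqslant\xi_1$ is compact. By~\eqref{friedmann}, $H$ does not increase
and $\VE\leqslant3H^2$. A solution that stayed in $\xi\leqslant\xi_1$ forever would
approach a critical point of $\VE$, by LaSalle's invariance principle. There is no
such point, so every solution reaches $\xi_1$.

At fixed $\xi$, eq.~\eqref{invW} shows that $\VE$ has a single, non-degenerate
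minimum, at $\tan^2\theta=|\xi|/(|\xi|+w)$. If the running is switched off, Hubble
friction brings every solution to rest in this valley. Since $d\xi/dt=O(\gamma)$,
the full system is a slow--fast system with a uniformly attracting slow manifold.
By the Tikhonov--Fenichel theorem~\cite{Fenichel}, at small $g$ the solution
follows the valley up to any fixed $\xi_1<0$.

Next we show that it stays near the valley when $|\xi|$ is small. Put
$\Lambda=w\theta^2/|\xi|$, and consider the strip
$\frac12\leqslant\Lambda\leqslant2$ with $z\geqslant1$. There
$\theta=O(|\xi|^{1/2})$ and $v\ll|\xi|^{1/2}$. To leading order in $|\xi|^{1/2}$,
eq.~\eqref{exact} gives $f=2b\theta$ and
\begin{equation*}
G^{\theta\theta}=\tfrac23\theta^2,\quad G^{tt}=f,\quad G^{t\theta}=O(\xi),\quad
\partial_\theta\ln\VE=\frac{|\xi|(\Lambda-1)}{b\theta^2},\quad
\partial_t\ln\VE=\frac{2v}{f}.
\end{equation*}
All rates per e-folding are small, so~\eqref{slowroll} applies. It gives
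$dt/dn=-2v+O(\xi)$ and
\begin{equation}
\frac{d\ln\Lambda}{dn}=-\frac{4|\xi|}{3b\theta}
\left[\Lambda-1+O\left(|\xi|^{1/2}+z^{-3/2}+L^{-1/2}\right)\right].
\end{equation}
Choose $|\xi_1|$ small and $z_i$ large, both independent of $g$. For
$\xi\geqslant\xi_1$ and $z\geqslant z_i$, the flow points inward on both edges of
the strip. The solution therefore arrives at $z=z_i$ inside the strip.

We now come to the critical region, where $z$ is bounded. As a second coordinate we
use $p$, defined by
\begin{equation}\label{p}
F=\tfrac83v^2L^2\rho_c^2\,p=\frac{3b^2\rho_c^2}{wL}\,p .
\end{equation}
The identity $2bXY=F-\xi\rho^2+wY^2$ becomes
\begin{equation}\label{Wexact}
W=1+\frac{3}{4L}\left[\frac zp\,\frac{\rho^2}{\rho_c^2}
+p\,W^2\frac{\rho_c^2}{X^2}\right].
\end{equation}
For bounded $z$, $p$ and $W$ we have, up to relative corrections $O(\delta)$,
\begin{equation}\label{ttheta}
t=2vLz,\qquad \theta=v\sqrt{2L/w}\;pW .
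\end{equation}
Thus $\rho/\rho_c$ and $X/\rho_c$ are $1+O(\delta)$, and $\Lambda\simeq p^2/z$ in
the strip. The last term of~\eqref{Wexact} matters only where $W=1+O(1/L)$.
Substituting in~\eqref{exact}, we obtain at leading order
\begin{equation}\label{reduced}
ds^2=\frac32\left[\frac{dp^2}{p^2}+\frac{dz^2+\sigma\,dp^2}{p}\right],\qquad
W=1+\frac{3}{4L}\left(p+\frac zp\right),\qquad \sigma=\frac{1}{2wL}.
\end{equation}
The slow-roll equations are
\begin{equation}\label{flow}
\frac{dz}{dn}=-\frac{1}{LW},\qquad (1+\sigma p)\frac{dp}{dz}=p^2-z .
\end{equation}
The field velocities are $O(1/L)$ as long as $p$ is not small, which justifies the
slow-roll approximation there.

At fixed $w$ we have $\sigma=O(\delta)$, and we set $\sigma=0$ until Sect.~6. All
couplings have now dropped out of the second equation in~\eqref{flow}. The
substitution $p=-\psi'/\psi$ turns it into $\psi''=z\psi$, so $\psi=\Ai+c\,\Bi$.
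The initial value $p_i>0$ at $z=z_i$ gives
\begin{equation}
c=-\frac{\Ai'(z_i)+p_i\Ai(z_i)}{\Bi'(z_i)+p_i\Bi(z_i)}
=O\left(e^{-4z_i^{3/2}/3}\right),
\end{equation}
uniformly in $p_i$. Since $z_i$ can be taken arbitrarily large as $g\to0$, every
solution considered converges to
\begin{equation}\label{attractor}
p(z)=-\frac{\Ai'(z)}{\Ai(z)} .
\end{equation}
This function vanishes at $z=-s$, where $s=1.01879\ldots$ and $-s$ is the first
zero of $\Ai'$. The coupling $\xi$ is positive at that point.

It remains to describe the exit, which occurs at $p\ll1$ and $z\simeq-s$. Define
\begin{equation*}
e^{\sqrt{2/3}\,\varphi}=\frac{F}{\xi\rho^2},\qquad
d\chi=\frac{d\rho}{\rho\sqrt\xi},\qquad
\omega=\frac{\xi\rho^2}{\left[d(\xi\rho^2)/d\rho\right]^2}\simeq\frac{\xi}{v^2}.
\end{equation*}
Up to terms of order $p/L$, the model becomes
\begin{equation}\label{exit}
ds^2=\left(d\varphi-\sqrt{\frac{3}{2\omega}}\,d\chi\right)^2
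+e^{-\sqrt{2/3}\,\varphi}d\chi^2,\qquad
\VE=V_0\left(1-e^{-\sqrt{2/3}\,\varphi}\right)^2 .
\end{equation}
Here $\omega\simeq2sL\gg1$. The field $\chi$ enters this region with a velocity
$O(\omega^{-1/2})$ per e-folding and is forced at the same order. Hence $\xi$
changes by a fraction $O(1/\omega)$ per e-folding, and at leading order $\varphi$
obeys the equations of $R^2$ inflation. Acceleration ends at $\varphi=O(1)$, that
is, at $p=p_f=O(1/L)$. The field then performs damped oscillations about $Y=0$.

To summarize, under the conditions~\eqref{conditions} and at weak coupling, every
expanding solution of~\eqref{model} that starts with $\xi<0$ and $F>0$ inflates
along~\eqref{attractor}. Inflation ends near a vacuum with $V=0$. The reduced Planck
mass $M$ of the Jordan frame and the Brans--Dicke parameter are then
\begin{equation}\label{planck}
M^2=2s\,v^2L\,\rho_c^2,\qquad \omega=2sL,
\end{equation}
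and at leading order they do not depend on the initial data.

\section{Inflationary parameters}

The Riccati equation gives $p+z/p=-d\ln(p\psi^2)/dz$, so the first equation
in~\eqref{flow} can be integrated. With the label $f$ for the end of inflation,
\begin{equation}\label{Ne}
N_e=L(z-z_f)-\frac34\ln\frac{p\,\psi^2}{p_f\psi_f^2}.
\end{equation}
The logarithm is the usual $O(\ln N_e)$ correction. At leading order
$N_e=L(z-z_0)$, where $z_0$ is the zero of $p$ on the trajectory through the point
$(z,p)$. On the attractor $z_0=-s$, and thus $z=x-s$ with $x=N_e/L$.

Both fields are light, so we need both derivatives of $N_e$. Let us define
\begin{equation}\label{uI}
u=\frac{\Ai(z)^2}{s\,\Ai(-s)^2},\qquad q=p^2-z,\qquad I=1-qu .
\end{equation}
From $(\Ai'^2-z\Ai^2)'=-\Ai^2$ we get $qu=\int_z^\infty u\,dz'$ and
$I=\int_{-s}^zu\,dz'$. In particular, $q>0$ and $0\leqslant I<1$.

A perturbation of $p$ obeys $d\,\delta p/dz=2p\,\delta p$, so
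$\delta p\propto\Ai^{-2}$. A perturbation $\delta p$ at $z$ therefore becomes
$su\,\delta p$ at $-s$. The slope of $p$ at its zero is $s$, so the zero moves by
$\delta z_0=-u\,\delta p$. Along the trajectory we also have
$L=\partial_zN_e+q\,\partial_pN_e$. These two relations give
\begin{equation}\label{dN}
\frac{\partial N_e}{\partial p}=Lu,\qquad \frac{\partial N_e}{\partial z}=LI .
\end{equation}
The expansion after inflation can depend on the final value of $\xi$, for example
through decay rates. If that dependence is a power law, as we assume, it adds
$O(\delta z_0)$ to $\delta N_e=-L\,\delta z_0$ and is negligible.

We insert~\eqref{dN}, $G^{pp}=\frac23p^2$ and $G^{zz}=\frac23p$ in~\eqref{deltaN}
and find
\begin{equation}\label{S}
\mathcal{P}_\mathrm{s}=\frac{V_0L^2}{18\pi^2}\,S(x),\qquad
S(x)=p^2u^2+pI^2 ,
\end{equation}
with $p$, $u$ and $I$ evaluated at $z=x-s$. Using $p'=q$, $u'=-2pu$ and $I'=u$, we
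also get
\begin{equation}\label{Sprime}
S'=qI^2+2pu\left(1-2p^2u\right).
\end{equation}
The inflationary parameters are
\begin{equation}\label{result}
\ns=1-\frac{S'}{LS},\qquad r=\frac{12}{L^2S},\qquad
\alpha_\mathrm{s}=\frac{(\ln S)''}{L^2}.
\end{equation}
For bounded $x$, the relative corrections to $1-\ns$, $r$ and $\alpha_\mathrm{s}$
are $O(N_e^{-1}\ln N_e+vL)$. The first of these is already present
in~\eqref{standard}.

The spectrum is always red. Indeed, $|\Ai'|$ is largest at $z=0$ on the interval
$z\geqslant-s$. Hence $p^2u\leqslant\Ai'(0)^2/[s\,\Ai(-s)^2]<0.23$, and
\eqref{Sprime} is positive. The limiting forms of $S$ are
\begin{equation}
S=x^2-\left(\frac{4s}{3}+\frac{1}{4s^2}\right)x^4+O(x^5)\quad(x\to0),\qquad
S\simeq\sqrt{x}\quad(x\to\infty).
\end{equation}
For $L\gg N_e$ we recover~\eqref{standard}, which is the result of~\cite{EOPV}, now
without the condition~\eqref{tuning}. In general $N_e(1-\ns)=xS'/S$ tends to $2$ at
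small $x$ and to $1/2$ at large $x$, and takes every value in between.

Table~\ref{tab} lists some values for $N_e=55$. They follow from the Taylor series
$\Ai(x-s)/\Ai(-s)=\sum_kc_kx^k$, where $c_{-1}=c_1=0$, $c_0=1$ and
$(k+1)(k+2)c_{k+2}=c_{k-1}-sc_k$.

\begin{table}[h]
\centering
\caption{Leading-order inflationary parameters at $N_e=55$.}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$x$ & $L$ & $p$ & $u$ & $I$ & $S$ & $S'$ & $\ns$ & $r$ & $-\alpha_\mathrm{s}$\\
\hline
$\to0$ & $\to\infty$ & & & & & & $0.9636$ & $0.0040$ & $0.00066$\\
$0.25$ & $220$ & $0.2280$ & $0.9253$ & $0.2406$ & $0.0577$ & $0.4288$ & $0.9662$
& $0.0043$ & $0.00069$\\
$0.50$ & $110$ & $0.4161$ & $0.7866$ & $0.4558$ & $0.1935$ & $0.6200$ & $0.9709$
& $0.0051$ & $0.00069$\\
$0.75$ & $73$ & $0.5772$ & $0.6131$ & $0.6310$ & $0.3550$ & $0.6583$ & $0.9747$
& $0.0063$ & $0.00062$\\
$1.00$ & $55$ & $0.7190$ & $0.4431$ & $0.7626$ & $0.5196$ & $0.6569$ & $0.9770$
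& $0.0076$ & $0.00054$\\
\hline
\end{tabular}
\label{tab}
\end{table}

The two central values in~\eqref{data} correspond to $L\approx150$ and
$L\approx90$. The rows with $55\leqslant L\leqslant110$ all lie within $1.5$
standard deviations of the second value, so $L$ need not be adjusted finely.

As an example, take
\begin{equation}\label{example}
g=0.03,\qquad b=0.22,\qquad w=1,\qquad w_\perp=\tfrac32 .
\end{equation}
Then $\kappa=-1$, $\gamma\simeq2\times10^{-4}$, $L\simeq109$ and $vL\simeq0.02$, so
$\ns\simeq0.971$ and $r\simeq0.005$. The amplitude
$\mathcal{P}_\mathrm{s}=2.1\times10^{-9}$ requires
$V_0=\frac32\pi^2r\mathcal{P}_\mathrm{s}\simeq1.6\times10^{-10}$, which fixes
$\beta\simeq5\times10^{-4}$. A small $\beta$ is stable under matter loops, because
$\mathcal{N}=4$ supersymmetry is restored at $\beta=0$.

\section{The massless modulus and the case of small $w$}

After inflation $\rho$ is massless. If ordinary matter is minimally coupled in the
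Jordan frame, $\rho$ mediates a long-range force, and the Cassini
measurement~\cite{Cassini} requires $\omega>4\times10^4$. By~\eqref{planck}, this
holds for $L\gtrsim2\times10^4$, where the predictions are those
of~\eqref{standard}. For $L\sim100$, the modulus must either acquire a mass at low
energy or couple to matter more weakly. We now show that another range of the
couplings gives a larger $\ns$ and a large $\omega$ at the same time.

Let
\begin{equation}\label{smallw}
v\ll w\ll\frac{1}{N_e},\qquad \zeta^2\equiv\frac{8wb^2}{v^2}=O(1).
\end{equation}
Small values of $w$ and $b$ are protected by symmetries. At $w=0$ the theory is
invariant under $\Phi_1\leftrightarrow\Phi_2$ combined with transposition of the
matrices. At $b=0$ it is invariant under $\Phi_2\to-\Phi_2$.

In this range $\sigma^3=8/(9w\zeta^2)\gg1$, so we set $z=\sigma\hat z$ and
$p=\sqrt\sigma\,\hat p$. For $\hat z$ and $\hat p$ of order one,
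eqs.~\eqref{Wexact} and~\eqref{ttheta} give $t\simeq v\hat z/w$,
$\theta\simeq v\hat p/w$ and $W-1=O(\sqrt w)$. All three are small, so the
reduction to~\eqref{reduced} remains valid. Equation~\eqref{flow} becomes
\begin{equation}
\left(\hat p+\sigma^{-3/2}\right)\frac{d\hat p}{d\hat z}=\hat p^2-\hat z .
\end{equation}
At leading order its general solution is
\begin{equation}
\hat p^2=\hat z+\tfrac12+c\,e^{2\hat z}.
\end{equation}
For a solution that starts near the valley at large $\hat z$, the constant $c$ is
exponentially small. Inflation then ends at $\hat z=-1/2$, where
\begin{equation}\label{omega2}
\xi=\frac{v^2}{2w},\qquad \omega=\frac{1}{2w},
\end{equation}
up to relative corrections $O(\sqrt w+v/w)$.

During the last $N_e$ e-foldings, $\hat z$ changes by only $2wN_e$. Near the end
$N_e\simeq-\hat p^2/(4w\hat z)$, and the metric is proportional to
$d\hat p^2+d\hat z^2$. The fluctuations of $\hat z$ thus contribute a fraction
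$\hat p^2\simeq2wN_e$ of the scalar power, and the modulus can be treated as
frozen. With $M^2=v^2\rho_c^2/2w$, the functions~\eqref{model} reduce to
\begin{equation}
F=M^2+\zeta MY,\qquad V=\lambda\rho_c^2Y^2 .
\end{equation}
This is the model that Kallosh, Linde and Roest~\cite{KLR2025} proposed to fit the
ACT data. They found $\ns\simeq1-3/(2N_e)$ and $r\simeq4/(\zeta N_e^{3/2})$ at
large $N_e$. For $\zeta=1$ and $N_e=60$, their values are $\ns=0.974$ and
$r=0.0092$. In our case the Planck mass, the inflaton mass and the linear curvature
coupling of that model all arise from dimensionless couplings. For example,
$w=10^{-5}$, $v=10^{-7}$ and $b=1.1\times10^{-5}$ give $\zeta\simeq1$ and
$\omega=5\times10^4$. These couplings are compatible with both~\eqref{data} and the
Cassini bound, with the modulus left massless.

\section{Comparison with $R^2$ gravity}

Setting $\sigma=0$ amounts to neglecting the kinetic term of $Y$. This field can
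then be eliminated from~\eqref{action} by its equation of motion. With
$X\simeq\rho$ we obtain the Lagrangian
\begin{equation}\label{fR}
\mathcal{L}=\frac12\xi(t)\rho^2R+\frac{b^2R^2}{4\lambda+2wR/\rho^2}
-\frac12(\partial\rho)^2 .
\end{equation}
Its expansion in $R$ contains the term $R^2/16V_0$ and an $R^3$ term with a negative
coefficient. It is known that a small cubic term shifts the predictions of $R^2$
inflation~\cite{Huang,IKPV}. Models in which a scalar controls positive
coefficients of $R$ and $R^2$ have also been studied~\cite{KK}. The new feature
of~\eqref{fR} is that the coefficient of $R$ changes sign. While it is negative,
the model at fixed $\rho$ has a de Sitter solution, which is the valley of Sect.~4.
The RG running removes this solution, and inflation ends $sL$ e-foldings later.

Let us estimate the terms that we have omitted. Matter loops induce $R^2$ terms
with coefficients of order $(w_\perp/4\pi)^2$ times a logarithm. Relative to
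$R^2/16V_0$ they are of order $w_\perp^2V_0$, which is negligible for
$w_\perp^2V_0L\ll1$. As in~\cite{EOPV}, we assume that the independent
curvature-squared couplings are small too. The expansion leading to~\eqref{oneloop}
requires $m_\alpha^2\gg w_\perp R$. In the example~\eqref{example} both conditions
hold by many orders of magnitude.

The heaviest vector boson in the final vacuum has the mass $m_W=g\rho$. If $t_f$ is
the final value of $t$, then $M^2=v|t_f|\rho^2$ and
\begin{equation}
\frac{m_W^2}{M^2}=\frac{4\pi^2}{9|\kappa t_f|}.
\end{equation}
This ratio is not small for $|\kappa|\sim1$, because loops of these very fields
induce the Planck mass. In the example~\eqref{example}, $m_W\simeq10M$. It can be
lowered without changing the predictions, by increasing $|\kappa|$ at fixed $v$.
With the same $b$ and $w$, the values $\kappa=-10^3$, $g\simeq10^{-3}$ and
$\beta\simeq0.014$ give $m_W\simeq0.3M$, and the two conditions above still hold.
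Even then, graviton loops could lift the flat direction, since the
couplings~\eqref{Ftree} are not supersymmetric. We have not calculated such loops,
and their neglect is an assumption of this work.

\section{Conclusions}

We have shown that a weakly coupled finite gauge theory can generate both attractor
inflation and the Planck mass. The tuned relation~\eqref{tuning} of~\cite{EOPV} is
replaced by the inequalities~\eqref{conditions}, in a theory whose one-loop running
we calculated explicitly. The vacuum energy vanishes because of a supersymmetric
flat direction, so the tuning of the quartic coupling used in~\cite{Kannike,KS} is
not needed. The conclusion of those papers that weak running leads to quadratic
inflation does not extend to this two-field case.

Near the zero of the running coupling, the dynamics is universal and is solved by
the Airy function. The spectrum~\eqref{S} extends the prediction~\eqref{standard}
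to a one-parameter family. It fits the current values of $\ns$ with $r$ between
about $0.004$ and $0.008$, which the next CMB polarization experiments can test.
For small $w$ the same theory reduces to the model of~\cite{KLR2025} and satisfies
the Solar System bound on its massless field.

These results hold at leading order in the gauge coupling and in $1/N_e$, for
homogeneous backgrounds and classical gravity. Stability against the other scalar
directions has been shown only locally. The amplitude of the perturbations fixes
$\beta$ and is not predicted. The theory does not contain the Standard Model, so we
have treated $N_e$ as an input and have not studied reheating or supersymmetry
breaking. An embedding in supergravity would be the natural next step, since it
would address both the graviton loops and the mass of the modulus.

\end{document}
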